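# Additive Lower Bound and Reliability Function: Binary Symmetric Channel

Claude

*Autonomous unpublished manuscript*

### Abstract

A short proof of Burnashev's upper bound for the reliability function of the binary symmetric channel is given. It rests on one inequality for the divergence, proved coordinate by coordinate, which shows that below the critical rate the union bound has the right exponent. No cleaning procedure, Johnson bound or numerical check is needed. The bound is obtained wherever it is true: above the critical rate its original statement fails in general, as an example shows.

## I. Introduction and main results

Let a code $\mathcal C\subseteq\{0,1\}^n$ with $M$ equiprobable words be used on the binary symmetric channel with crossover probability $0<p<1/2$. Put $q=1-p$. If $x$ is sent, then $y$ is received with probability $W_x(y)=p^{d(x,y)}q^{n-d(x,y)}$, where $d$ is the Hamming distance. Logarithms are binary, $h$ is the binary entropy with inverse $h^{-1}:[0,1]\to[0,1/2]$, and $D(\cdot\|\cdot)$ is the divergence. A number in $D$ stands for the corresponding Bernoulli law.

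Write $P_e(\mathcal C)$ for the error probability of maximum likelihood decoding. The *reliability function* is

$$E(R,p)=\limsup_{n\to\infty}\frac1n\log\frac1{\min\{P_e(\mathcal C):\ |\mathcal C|\ge 2^{Rn}\}},\qquad R>0,$$

and $E(0,p)$ is its limit as $R\downarrow0$. We use the notation

$$
\begin{gathered}
z=2\sqrt{pq},\qquad t=\frac{\sqrt p}{\sqrt p+\sqrt q},\qquad C(p)=1-h(p),\qquad R_{\rm crit}=1-h(t),\\
E_{\rm sp}(R,p)=D\big(h^{-1}(1-R)\|p\big),\qquad E_{\rm crit}=D(t\|p)=1-\log(1+z)-R_{\rm crit}.
\end{gathered}\tag{1}
$$

It is classical that $E(R,p)=E_{\rm sp}(R,p)$ for $R_{\rm crit}\le R\le C(p)$ [1, 2].

The *spectrum* of a code is $B_i=M^{-1}|\{(x,x')\in\mathcal C^2:d(x,x')=i\}|$, $0\le i\le n$. The union bound with Bhattacharyya's estimate reads

$$P_e(\mathcal C)\le U(\mathcal C)=\sum_{i\ge1}B_iz^i. \tag{2}$$

Litsyn [5] bounded the spectrum from below by the linear programming method of [4]. To turn this into a bound on $E(R,p)$ one has to reverse (2). The obstacle is that a single output may be counted by exponentially many pairs of codewords.

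For the random code ensemble below $R_{\rm crit}$ this obstacle was overcome by Gallager [3]. For arbitrary codes it was treated in [5, 6, 7] under restrictions on $R$ and $p$. Burnashev [8] removed the restrictions by bounding the covering multiplicities with Johnson's bound and "cleaning" away close pairs, and shortened that argument in [9]. His later paper [10], the closest to the present one, reports a gap in the cleaning step of [8, 9]. It gives a new argument, which again uses multiplicities, a Johnson-type lemma and a division into cases, together with a closed form for Litsyn's exponent.

Here multiplicities are not bounded at all. We show that every code has a subcode $\mathcal C'$ with at least half of its words such that

$$P_e(\mathcal C)\ge 2^{-o(n)}\min\{U(\mathcal C'),\,2^{-nE_{\rm crit}}\}. \tag{3}$$

The idea is to choose a pair of codewords and an output with the weights they have in (2). If the multiplicities are typically small, then (2) is tight. If they are typically large, then the output law is within divergence $nE_{\rm crit}+o(n)$ of the channel law, and errors cannot be rarer than $2^{-nE_{\rm crit}-o(n)}$. We know of no earlier statement of (3).

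The tools are standard: tensorization of the divergence [11, Ch. 4] and change of measure as in Haroutunian's proof of the sphere-packing bound [12]. A coordinatewise analysis of a resampled codeword is also used, for bounds on the minimum distance, by Alrabiah and Guruswami [13].

To state the result, for $0\le R<1$ and $h^{-1}(1-R)\le\alpha\le1/2$ put

$$\tau=h^{-1}\big(h(\alpha)-1+R\big),\qquad G=G(\alpha,\tau)=2\,\frac{\alpha(1-\alpha)-\tau(1-\tau)}{1+2\sqrt{\tau(1-\tau)}},$$

$$F_1(R,\alpha,p)=\max_{0\le\omega\le G}\Big\{\omega\log\frac1z-\mu(R,\alpha,\omega)\Big\},\qquad F(R,p)=\min_\alpha F_1(R,\alpha,p), \tag{4}$$

where $\mu$ is Litsyn's exponent (7). These are the functions of [8, (9)–(10)].

**T h e o r e m 1.** *Let $0<p<1/2$. Then $E(R,p)\le E_{\rm sp}(R,p)$ for $0\le R\le C(p)$, and for $0\le R\le R_{\rm crit}$*

$$E(R,p)\le\min\{F(R,p),\,E_{\rm sp}(R,p)\}. \tag{5}$$

*Remark* 1. In [8, Theorem 1] the inequality (5) is stated for all $R\le C(p)$. In that generality it is false: for $p=0.001$ and $R=h(3/8)<C(p)$ one has $F(R,p)=0<E(R,p)$ (see Remark 2). Above $R_{\rm crit}$ we have $E=E_{\rm sp}$, so there (5) holds exactly when $F\ge E_{\rm sp}$, and then it is the sphere-packing bound. Thus Theorem 1 proves (5) at every point $(R,p)$ where (5) is true.

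Let $\delta_{\rm LP}(R)=\min_\alpha G(\alpha,\tau)$ be the distance bound of [4], and let $\omega_1=z/(1+z)=2t(1-t)$. The following explicit form contains [8, Corollary 1] and the bounds of [10, Theorem 1].

**C o r o l l a r y 1.** *Let $0<R\le R_{\rm crit}$ and $\delta=\max\{\delta_{\rm LP}(R),\omega_1\}$. Then*

$$E(R,p)\le 1-R-h(\delta)+\delta\log\frac1z. \tag{6}$$

*If $\delta_{\rm LP}(R)\le\omega_1$, then $E(R,p)=1-R-\log(1+z)$.*

In §II we recall the bound on the spectrum. The divergence inequality is proved in §III, and (3) and Theorem 1 are deduced in §IV. The Appendix contains a short proof of the spectrum bound, so that no result of [5–10] is assumed, and the calculation behind Corollary 1.

## II. Code spectrum and the function $\mu$

With $R,\alpha,\tau$ as in (4), note that $\tau<\alpha$, and put $\sigma=\sqrt{\tau(1-\tau)}$ and

$$A(u)=(\alpha-u)(1-\alpha-u),\qquad b(u)=A(u)+u^2-\sigma^2,\qquad \Delta(u)=b^2(u)-4u^2A(u).$$

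For $0\le\omega\le G$ define

$$\mu(R,\alpha,\omega)=h(\alpha)-\omega-(1-\omega)h\Big(\frac{\alpha-\omega/2}{1-\omega}\Big)-2\int_0^{\omega/2}\log r(u)\,du,\qquad r=\frac{b+\sqrt\Delta}{2A}. \tag{7}$$

If $s(u)=\alpha(1-\alpha)-\sigma^2-u$, then

$$b=s+2u^2,\qquad \Delta=(s-2u\sigma)(s+2u\sigma), \tag{8}$$

and the first factor of $\Delta$ vanishes at $u=G/2$. On $[0,G/2]$ we therefore have $A>0$, $b>0$ and $0\le\sqrt\Delta\le s$, which gives

$$0<r\le1-\sigma^2/A\le(1-2\tau)^2. \tag{9}$$

In particular, $\mu$ and $F_1$ are continuous in all their arguments. Also

$$\mu(R,\alpha,0)=0,\qquad \mu'_\omega=\log\frac{1-2u}{2\sqrt{A(u)}\,r(u)},\quad u=\frac\omega2. \tag{10}$$

The expression [8, (14)] satisfies (10) as well, so it is the same function.

The next result is due to Litsyn [5] (see also [8, Theorem 2]). It is proved in the Appendix.

**T h e o r e m 2.** *Let $0<\tau<\alpha\le1/2$ and $R=1-h(\alpha)+h(\tau)$. For every code with at least $2^{Rn-1}$ words there is an index $1\le i\le Gn+o(n)$ such that*

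$$\log B_i\ge n\,\mu\big(R,\alpha,\min\{i/n,G\}\big)-o(n).$$

*The terms $o(n)$ do not depend on the code.*

Keeping the $i$th term of (2), we get $U\ge2^{-nF_1(R,\alpha,p)-o(n)}$ for every $\alpha>h^{-1}(1-R)$. By continuity of $F_1$ it follows that, for $0<R<1$,

$$U(\mathcal C)\ge2^{-nF(R,p)-o(n)}\qquad\text{whenever }|\mathcal C|\ge2^{Rn-1}. \tag{11}$$

*Remark* 2. We verify the example of Remark 1. For $\alpha=1/2$, (9) and (10) give $\mu'_\omega\ge-\log(1-2\tau)^2$. Hence $F(R,p)=0$ if $R=h(\tau)$ and $(1-2\tau)^2\le z$. This holds for $p=0.001$ and $\tau=3/8$, since $z>0.063>1/16$. Here $R\approx0.9544$ lies between $R_{\rm crit}\approx0.802$ and $C(p)\approx0.989$. Since $h(0.005)<1-R$, we have

$$E(R,p)=E_{\rm sp}(R,p)\ge D(0.005\|0.001)>0.0058.$$

In [10, Remark 3] the definition (4) is amended. The change amounts to adding $(1-\omega)D(\nu\|p)$, with a certain $\nu=\nu(\omega)\in[0,p]$, to the expression in braces. This raises $F$ by an amount between $0$ and $\log(1/q)$. So Theorem 1 implies the amended bound for $R\le R_{\rm crit}$. Since $\log(1/q)<0.0015$ in the example, the amended bound also cannot be extended to all rates.

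## III. Divergence inequality and sphere-packing exponent

Put $\lambda=\sqrt{q/p}$ and $\theta=1-2t$, so that $\lambda=(1+\theta)/(1-\theta)$ and $\theta=(1-2p)/(1+z)$. We begin with an inequality for one coordinate.

**L e m m a 1.** *For $0\le\beta\le1$ let $\gamma=\beta z/(1-\beta+\beta z)$ and $\nu=(1-\gamma)p+\gamma/2$. Then*

$$D(\nu\|p)\le E_{\rm crit}+(\theta\log\lambda)\,\gamma\,(2\beta-1). \tag{12}$$

P r o o f. Put $\xi=2\beta-1$ and $N=1-\beta+\beta z$. Then $N\nu=(1-\beta)p+\beta\sqrt{pq}$ and $N(1-\nu)=(1-\beta)q+\beta\sqrt{pq}$, whence

$$\nu-t=\frac{\theta z\xi}{2N},\qquad \log\frac{\nu q}{(1-\nu)p}=\log\lambda+f(\xi),\qquad f(\xi)=\log\frac{1+\theta\xi}{1-\theta\xi}.$$

The function $f$ is odd, is convex on $[0,1]$, and has $f(1)=\log\lambda$. Hence $\xi f(\xi)\le\xi^2\log\lambda$ for $|\xi|\le1$. The convex function $D(\cdot\|p)$ lies above its tangent at $\nu$, so

$$D(\nu\|p)-D(t\|p)\le(\nu-t)\log\frac{\nu q}{(1-\nu)p}\le\frac{\theta z}{2N}\,\xi(1+\xi)\log\lambda=\theta\gamma\xi\log\lambda.\qquad\blacktriangle$$

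Now take any code $\mathcal C$ with $M\ge2$ words, and put

$$v_x(y)=\sqrt{W_x(y)},\qquad g(y)=\sum_{x\in\mathcal C}v_x(y).$$

Since $\sum_yv_x(y)v_{x'}(y)=z^{d(x,x')}$, the formula

$$\mathbf P\{X=x,\,X'=x',\,Y=y\}=\frac{v_x(y)\,v_{x'}(y)}{M\,U(\mathcal C)},\qquad x,x'\in\mathcal C,\quad x\ne x', \tag{13}$$

defines a probability law, symmetric in $X$ and $X'$. Given $X$ and $X'$, the bits $Y_i$ are independent. If $X_i=X'_i$, then $Y_i\ne X_i$ with probability $p$. If $X_i\ne X'_i$, then $Y_i$ is a fair bit.

We compare the law of $Y$ given $X$ with the channel by means of

$$\mathcal D=\sum_x\mathbf P\{X=x\}\,D\big(\mathbf P_{Y|X=x}\,\|\,W_x\big).$$

**P r o p o s i t i o n 1.** *With $K=2\lambda\theta\log\lambda$,*

$$\mathcal D\le nE_{\rm crit}+Kn\,\mathbf E\,\frac{v_X(Y)}{g(Y)}. \tag{14}$$

P r o o f. Let $Y_{-i}$ be $Y$ without its $i$th bit, and let $\nu_i=\mathbf P\{Y_i\ne X_i\mid X,Y_{-i}\}$. The chain rule expresses $\mathcal D$ as a sum of one-bit divergences, the $i$th conditioned on $X,Y_1,\dots,Y_{i-1}$. By convexity, conditioning also on the later bits can only increase each term. Thus

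$$\mathcal D\le\sum_{i=1}^n\mathbf E\,D(\nu_i\|p). \tag{15}$$

Fix $i$. Let $a_x$ be the product of the $n-1$ factors of $v_x(Y)$ that belong to the coordinates other than $i$. Put

$$S_0=\sum_{x:\,x_i=0}a_x,\qquad S_1=\sum_{x:\,x_i=1}a_x,\qquad S=S_0+S_1,\qquad \beta_x=\frac{S_{1-x_i}}{S-a_x}\in[0,1].$$

All of these are functions of $Y_{-i}$. Given $Y_{-i}$, a pair $x\ne x'$ has probability proportional to $a_xa_{x'}$ if $x_i=x'_i$, and to $za_xa_{x'}$ otherwise. Hence

$$\gamma:=\mathbf P\{X'_i\ne X_i\mid X,Y_{-i}\}=\frac{\beta_Xz}{1-\beta_X+\beta_Xz},\qquad \nu_i=(1-\gamma)p+\frac\gamma2,$$

and Lemma 1 applies with $\beta=\beta_X$. By the symmetry of $X$ and $X'$,

$$\mathbf E\,\gamma(2\beta_X-1)=\mathbf E\,\mathbf 1\{X_i\ne X'_i\}(2\beta_X-1)=\mathbf E\,\mathbf 1\{X_i\ne X'_i\}(\beta_X+\beta_{X'}-1).$$

Now $\beta_xS=S_{1-x_i}+\beta_xa_x\le S_{1-x_i}+a_x$. So if $x_i\ne x'_i$, then $\beta_x+\beta_{x'}-1\le(a_x+a_{x'})/S$. Moreover $v_x(Y)\ge a_x\sqrt p$ and $g(Y)\le S\sqrt q$. Therefore

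$$\mathbf E\,\gamma(2\beta_X-1)\le2\,\mathbf E\,\frac{a_X}S\le2\lambda\,\mathbf E\,\frac{v_X(Y)}{g(Y)}.$$

Together with (12) and (15) this gives (14). ▲

**The sphere-packing bound.** For completeness we recall the classical count [1]. Let $M=\lceil2^{Rn}\rceil$, $R>0$, and let $m$ be the least integer with $M\binom nm\ge2^{n+1}$. Then $m/n\to h^{-1}(1-R)$. A code with at least $M$ words has at least $2^{n+1}$ pairs $(x,y)$ with $x\in\mathcal C$ and $d(x,y)=m$. In at most $2^n$ of them is $y$ decoded as $x$. Hence

$$P_e(\mathcal C)\ge\frac12\binom nm p^mq^{n-m}=2^{-nE_{\rm sp}(R,p)-o(n)}. \tag{16}$$

## IV. Additive lower bound and proof of Theorem 1

**P r o p o s i t i o n 2.** *Every code $\mathcal C$ with $M\ge4$ words has a subcode $\mathcal C'$ with $|\mathcal C'|\ge M/2$ such that*

$$P_e(\mathcal C)\ge2^{-O(n^{2/3})}\min\{U(\mathcal C'),\,2^{-nE_{\rm crit}}\}. \tag{17}$$

*The implied constant depends only on $p$.*

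P r o o f. Put $\ell=n^{2/3}$ and $\eta=n^{-1/3}$. For $x\in\mathcal C$ consider the outputs at which $x$ has a close competitor:

$$\Omega_x=\{y:\ d(x',y)\le d(x,y)+\ell\ \text{ for some }x'\in\mathcal C,\ x'\ne x\}.$$

Let $\hat x(y)$ be the decoded word and $e(y)=\sum_{x\ne\hat x(y)}W_x(y)$, so that $\sum_ye(y)=MP_e(\mathcal C)$. If $y\in\Omega_{\hat x(y)}$, then $W_{\hat x(y)}(y)\le(q/p)^\ell e(y)$. Consequently

$$\frac1M\sum_xW_x(\Omega_x)\le\big[1+(q/p)^\ell\big]P_e(\mathcal C)=:\frac\pi2 .$$

Let $\mathcal C'$ consist of the words with $W_x(\Omega_x)\le\pi$. By Markov's inequality $|\mathcal C'|\ge M/2$. Write $U=U(\mathcal C')$. Since $\pi=2^{O(n^{2/3})}P_e(\mathcal C)$, the bound (17) holds if $\pi\ge1$ or $\pi\ge\eta U$. Assume from now on that $\pi<1$ and $\pi<\eta U$.

Form $(X,X',Y)$, $g$ and $\mathcal D$ as in §III for the code $\mathcal C'$. Given $X$ and $X'$, the difference $d(X',Y)-d(X,Y)$ is a sum of at most $n$ independent fair signs. Chebyshev's inequality gives

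$$\mathbf P\{Y\notin\Omega_X\}\le n/\ell^2=\eta. \tag{18}$$

By (13), $\mathbf P\{X=x,Y=y\}\le v_x(y)g(y)/(|\mathcal C'|U)$. Since $v_X/g\le1$, we obtain

$$\mathbf E\,\frac{v_X(Y)}{g(Y)}\le\eta+\frac1{|\mathcal C'|U}\sum_{x\in\mathcal C'}W_x(\Omega_x)\le\eta+\frac\pi U\le2\eta.$$

Proposition 1 now gives $\mathcal D\le nE_{\rm crit}+2Kn^{2/3}$.

On the other hand, the event $\{Y\in\Omega_X\}$ has probability at least $1-\eta$ under (13). It has probability at most $\pi$ if $X$ keeps its law and $Y$ is produced from $X$ by the channel. The data processing inequality and the bound $D(a\|a')\ge a\log(1/a')-1$ yield

$$\mathcal D\ge(1-\eta)\log\frac1\pi-1.$$

Hence $\log(1/\pi)\le nE_{\rm crit}+O(n^{2/3})$, which proves (17). ▲

P r o o f of T h e o r e m 1. The sphere-packing bound is (16). Let $0<R\le R_{\rm crit}$. Applying (11) to the subcode in (17), we get

$$E(R,p)\le\max\{F(R,p),\,E_{\rm crit}\}.$$

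It remains to see that the maximum equals $F(R,p)$. For a uniformly random set of $M=\lceil2^{Rn}\rceil$ words, the mean of $U$ is

$$(M-1)\,\frac{(1+z)^n-1}{2^n-1}\le2^{-n[1-R-\log(1+z)]}. \tag{19}$$

Comparing this with (11) and using (1), we find $F(R,p)\ge1-R-\log(1+z)\ge E_{\rm crit}$.

The case $R=0$ follows on letting $R\downarrow0$, since $E_{\rm sp}(R,p)$ and $F_1(R,1/2,p)$ are continuous and $F(0,p)=F_1(0,1/2,p)$. ▲

*Remark* 3. The spectrum bound entered only through (11). By (2), (17) and (19), finding $E(R,p)$ below the critical rate is the same problem as finding the exponent of the least value of $U$, up to a factor of 2 in the code size. In particular, any improvement of (11) improves (5).

# APPENDIX

P r o o f of T h e o r e m 2. We use Delsarte's method with Hahn polynomials, as in [4, 5]. The test function is a Christoffel–Darboux kernel, as in [4, 15]. The study of consecutive ratios goes back to [4, Appendix B].

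For $0\le k\le w\le n/2$ let $Q_k$ be the Hahn polynomial of degree $k$, normalized by $Q_k(0)=1$. We need three standard facts [14, §4.2], [4, Appendix B].

1. The polynomials $Q_k$ are orthogonal on $\{0,\dots,w\}$ with weight $\binom wj\binom{n-w}j$.
2. The matrix $\big(Q_k(d(x,x')/2)\big)$, indexed by the words of weight $w$, is positive semidefinite of rank $\binom nk-\binom n{k-1}$.
3. With $A_j=(w-j)(n-w-j)$ and $b_j=A_j+j^2-k(n+1-k)$,

$$A_jQ_k(j+1)-b_jQ_k(j)+j^2Q_k(j-1)=0. \tag{A.1}$$

Take $w=\lfloor\alpha n\rfloor$, and let $k$ be the largest integer not exceeding $\tau n$ with

$$2n\binom nk\le2^{Rn-1-n}\binom nw. \tag{A.2}$$

The right side is $2^{nh(\tau)+o(n)}$, so $k=\tau n-o(n)$. Let $a=a_1<\dots<a_k$ be the zeros of $Q=Q_k$, which lie in $(0,w)$. Put

$$J=\lceil a\rceil,\qquad \Lambda(j)=\frac{Q(j)}{1-j/a}=\prod_{l\ge2}\Big(1-\frac j{a_l}\Big).$$

1) *An inequality for the spectrum.* By the Christoffel–Darboux formula, $\Lambda$ is proportional to $\sum_{l<k}Q_l(a)Q_l/\|Q_l\|^2$. By interlacing of zeros, $Q_l(a)>0$ for $l<k$ (see [16, §§3.2–3.3] for both facts). As $\Lambda(0)=1$, the polynomial $\Lambda$ is a positive combination of $Q_0,\dots,Q_{k-1}$.

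So for any set $L$ of words of weight $w$, the matrix $\big(\Lambda(d(x,x')/2)\big)_{x,x'\in L}$ is positive semidefinite, with unit diagonal and rank at most $\binom nk$. In particular $|\Lambda(j)|\le1$ for $j=0,\dots,w$. Summing over $x,x'\in L$, with $j=d(x,x')/2$, we have

$$\sum\Lambda^2(j)\ge\frac{|L|^2}{\binom nk},\qquad \sum(a-j)\Lambda^2(j)=a\sum Q(j)\Lambda(j)\ge0.$$

The first inequality is Cauchy–Schwarz for the eigenvalues. The second holds because the product of two positive semidefinite matrices has nonnegative trace. Add the two, and note that $a+1-j$ is at most $n$, and is nonpositive for $j>J$. This gives

$$n\sum_{x,x'\in L:\ j\le J}\Lambda^2(j)\ge\frac{|L|^2}{\binom nk}.$$

Apply this to $L_y=\{x+y:\ x\in\mathcal C,\ d(x,y)=w\}$ and sum over $y\in\{0,1\}^n$. A pair of codewords at distance $2j$ occurs for $N_j=\binom{2j}j\binom{n-2j}{w-j}$ values of $y$. Also $\sum_y|L_y|=M\binom nw$, so that $\sum_y|L_y|^2\ge2^{-n}M^2\binom nw^2$. By (A.2) we obtain $\sum_{j=0}^JB_{2j}N_j\Lambda^2(j)\ge2\binom nw$. The term $j=0$ equals $\binom nw$, so

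$$\sum_{j=1}^JB_{2j}N_j\Lambda^2(j)\ge\binom nw. \tag{A.3}$$

2) *Estimates of $J$ and $Q$.* For $1\le j\le J-1$ the ratios

$$\rho_j=\frac{Q(j)}{Q(j-1)}=\prod_{l\ge1}\Big(1-\frac1{a_l-j+1}\Big)$$

lie in $(0,1)$ and decrease. So the numbers $\varepsilon_j=\rho_j-\rho_{j+1}$, $1\le j\le J-2$, are nonnegative, and their sum is at most $1$. For these $j$, (A.1) reads

$$A_j\rho_j^2-b_j\rho_j+j^2=A_j\rho_j\varepsilon_j.$$

Multiply by $4A_j/n^4$ and complete the square. With $u=j/n$ we get, uniformly in $j$,

$$\big(2A(u)\rho_j-b(u)\big)^2\le\Delta(u)+\varepsilon_j+o(1). \tag{A.4}$$

Since $\tau>0$, (8) shows that $\Delta<0$ on an interval immediately to the right of $G/2$. Suppose that $J/n$ exceeded $G/2$ by a fixed amount for arbitrarily large $n$. Then (A.4) would keep $\varepsilon_j$ above a positive constant for a number of indices proportional to $n$, contradicting $\sum\varepsilon_j\le1$. Hence

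$$J\le Gn/2+o(n). \tag{A.5}$$

For $u\le G/2$, (A.4) gives $\rho_j\le r(u)\big[1+O(\sqrt{\varepsilon_j})+o(1)\big]$. Since $\sum\sqrt{\varepsilon_j}\le\sqrt n$, it follows that

$$\log Q(m)\le n\int_0^{m/n}\log r(u)\,du+o(n),\qquad 0\le m\le\min\{J-2,\,Gn/2\}. \tag{A.6}$$

3) *Conclusion.* Let $2\le j\le J$. Every zero satisfies $a_l>j-1$, so $|a_l-j|\le a_l-(j-2)$. Therefore

$$|\Lambda(j)|\le\Lambda(j-2)\le nQ(j-2)\le nQ(m),\qquad m=\min\{j-2,\lfloor Gn/2\rfloor\}.$$

Recall also that $|\Lambda(1)|\le1$. By (A.5), (A.6) and Stirling's formula, for all $1\le j\le J$ and $\omega=\min\{2j/n,G\}$,

$$\frac1n\log\frac{N_j\Lambda^2(j)}{\binom nw}\le\omega+(1-\omega)h\Big(\frac{\alpha-\omega/2}{1-\omega}\Big)-h(\alpha)+2\int_0^{\omega/2}\log r(u)\,du+o(1).$$

The right side is $-\mu(R,\alpha,\omega)+o(1)$. The largest term of (A.3) now gives the required index $i=2j$. ▲

The rest of the Appendix is not used in Theorem 1. The properties of $\mu$ in the next lemma are known in substance [8, 10].

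**L e m m a 2.** *The function $\mu$ is convex in $\omega$ on $[0,G]$. At $\omega=G$ its derivative is $\log\frac{1-G}G$ and its value is $R-1+h(G)$.*

P r o o f. The number $r(u)\in(0,1]$ is the larger root of

$$A\rho^2-b\rho+u^2=(1-\rho)(u^2-A\rho)+\sigma^2\rho.$$

For $0\le\rho\le1$ this expression is nondecreasing in $u$, so $r$ is nonincreasing. The ratio $4A/(1-2u)^2=1-(1-2\alpha)^2/(1-2u)^2$ is nonincreasing too. Convexity follows from (10). At $u=G/2$ we have $\Delta=0$ and $r=u/\sqrt A$, which gives the derivative.

Now fix $\alpha$ and regard $\Phi=\mu(R,\alpha,G)-h(G)$ as a function of $\tau$. Since $\mu'_\omega=h'(G)$ at $\omega=G$, the motion of the endpoint contributes nothing to $\Phi'$. By (7) and (8),

$$\Phi'(\tau)=2(1-2\tau)\log e\int_0^{G/2}\frac{du}{\sqrt{\Delta(u)}}=2\log\frac{\sqrt{1+2\sigma}+\sqrt{1-2\sigma}}{\sqrt{1+2\sigma}-\sqrt{1-2\sigma}}=\log\frac{1-\tau}\tau=h'(\tau).$$

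As $\tau\to\alpha$ we have $G\to0$, and $G\le r\le1$ shows that $\Phi\to0$. Hence $\Phi=h(\tau)-h(\alpha)=R-1$. ▲

P r o o f of C o r o l l a r y 1. If $G\ge\omega_1$, then $\mu'_\omega\le\log(1/z)$ on $[0,G]$ by Lemma 2. The maximum in (4) is then attained at $G$, and

$$F_1(R,\alpha,p)=1-R-h(G)+G\log\frac1z. \tag{A.7}$$

For $G=\omega_1$ the right side equals $1-R-\log(1+z)$.

Choose $\alpha$ with $G(\alpha,\tau)=\delta_{\rm LP}(R)$. If $\delta_{\rm LP}(R)\ge\omega_1$, then (6) follows from (5) and (A.7).

Suppose that $\delta_{\rm LP}(R)<\omega_1$. Since $R\le R_{\rm crit}$, we have $\alpha\ge t$ and $G(\alpha,0)\ge\omega_1$. So $G(\alpha,\tau')=\omega_1$ for some $0\le\tau'<\tau$. The rate $R'=1-h(\alpha)+h(\tau')$ lies in $(0,R)$, and $F(R',p)\le1-R'-\log(1+z)$ by (A.7).

For a random subset of $M'$ words of an $M$-word code $\mathcal C$, the mean of $U$ is $U(\mathcal C)(M'-1)/(M-1)$. Hence (11) at the rate $R'$ gives

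$$U(\mathcal C)\ge2^{-n[1-R-\log(1+z)]-o(n)}\qquad\text{whenever }|\mathcal C|\ge2^{Rn-1}.$$

Since $1-R-\log(1+z)\ge E_{\rm crit}$, Proposition 2 yields (6). The matching lower bound on $E(R,p)$ follows from (2) and (19). ▲
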